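\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\MS}{\overline{\sf MS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\LARGE\bf The multi-mass contributions to the pure singlet}\\[3mm]
{\LARGE\bf operator matrix element at three loops and beyond}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the $C_FT_F^{l-1}$ terms of the renormalized heavy-flavor pure singlet operator matrix element at every loop order $l$, for any number of heavy quarks with arbitrary masses. They contain the complete $n$-mass contribution at $n+1$ loops, known so far for $n\le2$. In Mellin space the result is a single integral over elementary functions. For two masses we evaluate it at three and four loops, for general even $N$ and without expanding in the mass ratio. At three loops this provides the missing $N$-space solution, which is given by polylogarithms and nested sums over Legendre polynomials.
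\end{abstract}

\section{Introduction}

Massive operator matrix elements (OMEs) relate the parton densities of theories with different numbers of flavors \cite{BMSN,BBK}. They are now known to three loops, with one and with two heavy masses; see \cite{AQG,VFNS} and references therein. For the pure singlet OME $A_{Qq}^{\sf PS}$ the single-mass terms were obtained in \cite{NF,PS1}. Its two-mass part was renormalized in \cite{TWO} and calculated in $x$-space by Ablinger, Bl\"umlein, De Freitas, Schneider and Sch\"onwald \cite{PS2}, together with the moments $N=2,\dots,10$. The polarized case followed in \cite{POL}. The authors of \cite{PS2} found that no sum--product formula exists for general $N$, and Ref.~\cite{AQG} still reports the $N$-space solution as missing. We know of no result for this OME beyond three loops or with more than two masses.

In this paper we extend the result of \cite{PS2} in three ways.
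\begin{enumerate}
\item We obtain the renormalized $C_FT_F^{l-1}$ terms at all loop orders $l$ and for arbitrary masses, Eq.~(\ref{all}). They include the complete $n$-mass term at $n+1$ loops, Eq.~(\ref{nmass}). The case $n=2$ is the quantity calculated in \cite{PS2}, and $n=3$ is the four-loop three-mass term.
\item We solve the three-loop two-mass problem for general even $N$, Eqs.~(\ref{unren3}--\ref{ren3}).
\item We evaluate the four-loop two-mass terms of $O(C_FT_F^3)$ for general even $N$, Eq.~(\ref{four}).
\end{enumerate}

Several ideas are taken from earlier work. The resummation of $\MS$ subtractions in bubble chains goes back to \cite{PMP}. It was applied to matching coefficients in \cite{BG}, and to integrals over the running coupling, including massive loops, in \cite{BBB}. Two massless chains occur in the studies of singlet renormalons \cite{SMMS} and of large-$n_f$ singlet anomalous dimensions \cite{GRACEY}. The separation into transverse and longitudinal fluxes is that of the equivalent photon method \cite{BGMS}. Mellin transforms of products of massive vacuum polarizations have been used for lepton magnetic moments \cite{AGR}.

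Section~\ref{sec:2} sets up the renormalization, and Section~\ref{sec:3} contains the calculation. The results are collected in Section~\ref{sec:4} and compared with the literature in Section~\ref{sec:5}. We conclude in Section~\ref{sec:6}. The appendices give the nested sum representation and an explicit four-loop moment.

\section{The renormalized multi-mass pure singlet OME}
\label{sec:2}

We consider $N_F$ massless quarks and $n$ heavy quarks $Q_i$ of mass $m_i$, with $n_f=N_F+n$. For even $N\geq2$ the matching relation is
\begin{equation}
f_{Q_i}+f_{\bar Q_i}=A^{\sf PS}_{Q_iq}\,\Sigma(N_F)+A_{Q_ig}\,f_g(N_F).
\end{equation}
Let $a_s=\alpha_s/(4\pi)$ be the $\MS$ coupling with $n_f$ flavors. We write $A_i=\sum_{l\ge2}a_s^lA_i^{(l)}$ for the terms $a_s^lC_FT_F^{l-1}$ of $A^{\sf PS}_{Q_iq}$. The genuine $n$-mass contribution $\tilde A_n^{(l)}$ is the part of $\sum_iA_i^{(l)}$ which involves all $n$ heavy flavors. It is obtained by inclusion--exclusion over the subsets of heavy flavors at fixed $N_F$.

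We work in $D=4+\ep$ dimensions, set $\mu=1$ in intermediate steps, and abbreviate
\begin{equation}
\dl=\frac\ep2,\quad b=\frac43T_F,\quad h=N^2+N+2,\quad
p_{qg}=\frac{4T_Fh}{N(N+1)(N+2)},\quad L_i=\ln\frac{m_i^2}{\mu^2},
\end{equation}
as well as $L=\sum_iL_i$ and $\bar x=1-x$.

An $l$-loop diagram has at most $l-1$ closed quark lines. If this number is reached, shrinking these lines to points leaves a one-loop graph. The loop carrying the operator is then joined to the external quark by two gluons, each dressed with a chain of quark bubbles. Mass renormalization costs a further factor $a_sC_F$ and does not enter.

For a gluon of momentum $k$ let $v=-k^2$ and $M^2=m^2+x\bar xv$. The bubble and the summed chain are
\begin{equation}
\hat\Pi(v)=6b\,e^{-\gamma_E\dl}\,\Gamma(-\dl)\int_0^1dx\,x\bar x\,M^{2\dl},\qquad
\frac1{\alpha(v)}=\frac1{\hat a}+\sum_f\hat\Pi_f(v),\qquad
\frac1{\hat a}=\frac1{a_s}+\frac{bn_f}{\dl}.
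\end{equation}
Here $\hat a$ is the bare coupling and $f$ runs over all flavors. Quantities of the $N_F$-flavor theory carry a prime. Its couplings obey
\begin{equation}
\frac1{\hat a'}=\frac1{\hat a}+\sum_{i=1}^n\hat\Pi_i(0)=\frac1{a'}+\frac{bN_F}{\dl},
\qquad \lim_{\dl\to0}a'=\frac{a_s}{1-a_sbL}.
\label{aprime}
\end{equation}

The matrix of renormalized OMEs is $Z\hat AZ'^{-1}$, where $\hat A$ is the unrenormalized matrix and $Z,Z'$ map bare to renormalized operators in the two theories \cite{BMSN,BBK}. We count $a_sT_F$ as $O(1)$ and expand in the remaining powers of $a_s$.

Let $\hat af_T(v)$ be the coefficient of the gluonic operator vertex in the one-loop two-gluon function of the heavy quark operator. Its pole part is $-\hat ap_{qg}/\dl$. At zeroth order only this subgraph and the bubbles occur, so that
\begin{equation}
\hat A_{Qg}=\hat a'f_T(0),\qquad \hat A_{gg}=\frac{\hat a'}{\hat a},\qquad
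Z_{Qg}=\frac{\hat a\,p_{qg}}{\dl},\qquad Z'_{gg}=\frac{\hat a'}{a'}.
\end{equation}
At first order $(Z'^{-1})_{gq}=-Z'_{gq}/Z'_{gg}$, and therefore
\begin{equation}
A_i=\hat A_{Qq}+\frac{\hat a\,p_{qg}}{\dl}\hat A_{gq}+Z_{Qq}
-a'\Big[f_T(0)+\frac{p_{qg}}{\dl}\Big]Z'_{gq}.
\label{ren}
\end{equation}
The factors $Z_{Qq}$ and $Z'_{gq}$ are mass-independent series of pure poles, in $a_s$ and $a'$ respectively. They are determined below.

\section{Details of the calculation}
\label{sec:3}

\subsection{The basic formalism}

Up to its color factor, the two-gluon subgraph with the operator insertion is the abelian one. It is therefore transverse. Since it depends only on $k$ and on the light-like vector $\Delta$ of the operator, it has the form $\hat a(\Delta.k)^N[f_TT^{\mu\nu}+f_Le^\mu e^\nu]$ with
\begin{equation}
T^{\mu\nu}=-g^{\mu\nu}+\frac{k^\mu\Delta^\nu+\Delta^\mu k^\nu}{\Delta.k}-\frac{k^2\Delta^\mu\Delta^\nu}{(\Delta.k)^2},
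\qquad e^\mu=\frac1{\sqrt v}\Big(k^\mu-\frac{k^2\Delta^\mu}{\Delta.k}\Big).
\end{equation}
The gluonic operator vertex is $(\Delta.k)^NT^{\mu\nu}$. The form factors are the coefficients of $-g^{\mu\nu}$ and $k^\mu k^\nu/v$. They can be read off from the one-loop tensor $I_{b_2}$ in Section~3.1 of \cite{PS2}:
\begin{align}
f_T&=4T_Fe^{-\gamma_E\dl}\Gamma(-\dl)\int_0^1dx\,x^{N-1}\bar x
\Big[Dx-(N-1)(1-2x)+2\dl x\frac{x\bar xv-m^2}{M^2}\Big]M^{2\dl}\nonumber\\
&=4T_Fe^{-\gamma_E\dl}\Gamma(-\dl)\int_0^1dx\,x^{N-1}\big[1-2x\bar x+v\partial_v\big]M^{2\dl},
\label{fT}\\
f_L&=-16T_Fe^{-\gamma_E\dl}\Gamma(-\dl)\int_0^1dx\,x^{N}\bar x\;v\partial_vM^{2\dl}.
\end{align}
The two integrands in (\ref{fT}) differ by $\partial_x[x^N\bar x(2x-1)M^{2\dl}]$.

The external quark, with $p^2=0$, supplies the tensor $2p^\mu p^\nu-p^\mu k^\nu-k^\mu p^\nu+g^{\mu\nu}p.k$. After contraction we may put $2p.k=k^2$. Indeed, a term in which the propagator $(p-k)^2$ cancels contains more factors $\Delta.k$ than $p.k$, and it vanishes because $\Delta^2=0$. With $y=\Delta.k/\Delta.p$, the contractions with $T^{\mu\nu}$ and $e^\mu e^\nu$ give $v[2\bar y/y^2+1+\dl]$ and $2v\bar y/y^2$.

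The remaining loop integral is
\begin{equation}
\int\frac{d^Dk}{i\pi^{D/2}}\frac{y^j\,X(v)}{-(p-k)^2}
=\frac{\Gamma(j+1)}{\Gamma(j+2+\dl)}\int_0^\infty dv\,v^\dl X(v).
\end{equation}
For $X=(v+m^2)^{-c}$ this follows with one Feynman parameter, and it extends by superposition. We find
\begin{equation}
\hat A_{Qq}=\int_0^\infty dv\,v^{\dl-1}\alpha^2\cF,\qquad
\hat A_{gq}=\frac{\phi_T}{\hat a}\int_0^\infty dv\,v^{\dl-1}\alpha^2,\qquad
\cF=\phi_Tf_T+\phi_Lf_L,
\label{bare}
\end{equation}
with the fluxes
\begin{equation}
\{\phi_T,\phi_L\}=2C_Fe^{-\gamma_E\dl}\frac{(1+\dl)\Gamma(N-1)}{\Gamma(N+2+\dl)}\,\big\{h+2\dl,\;2(N+1+\dl)\big\}.
\end{equation}

Let $K$ and $K_\Pi$ be the transforms $\int_0^\infty dv\,v^{s-1}$ of $\cF$ and $\hat\Pi$ at $m=1$. The transform of $\Gamma(-\dl)M^{2\dl}$ is $\Gamma(s)\Gamma(-s-\dl)(x\bar x)^{-s}$, and $v\partial_v$ becomes $-s$. The $x$-integrals are then Beta functions, which combine to
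\begin{align}
K(s,\dl)&=8C_FT_Fe^{-2\gamma_E\dl}\frac{(1+\dl)\Gamma(N-1)}{\Gamma(N+2+\dl)}\,
\Gamma(s)\Gamma(-s-\dl)\frac{\Gamma(N-s)\Gamma(2-s)}{\Gamma(N+3-2s)}\,W(s,\dl),
\label{K}\\
W(s,\dl)&=(h+2\dl)(h-4s)-4N(N-1)s(N-s),\\
K_\Pi(s,\dl)&=6b\,e^{-\gamma_E\dl}\,\Gamma(s)\Gamma(-s-\dl)\frac{\Gamma^2(2-s)}{\Gamma(4-2s)}.
\label{KPi}
\end{align}
We also define three functions of $\dl$ by
\begin{equation}
\hat\Pi\big|_{m=0}=-\frac b\dl\,g\,v^\dl,\qquad p_{qg}\phi_T=g\,G,\qquad \cF\big|_{m=0}=-\frac{g^2H}{\dl}\,v^\dl .
\label{massless}
\end{equation}
The same Beta functions, at $s=-\dl$, give
\begin{align}
g&=6e^{-\gamma_E\dl}\frac{\Gamma(1-\dl)\Gamma^2(2+\dl)}{\Gamma(4+2\dl)}=1-\frac53\dl+O(\dl^2),\\
G&=\frac{C_Fp_{qg}}3\,\frac{(1+\dl)(h+2\dl)\Gamma(N-1)\Gamma(4+2\dl)}{\Gamma(N+2+\dl)\Gamma(1-\dl)\Gamma^2(2+\dl)}=\sum_{k\ge0}G_k\dl^k,\\
H&=\frac{2C_FT_F}9\,\frac{(1+\dl)\,W(-\dl,\dl)\,\Gamma(N-1)\Gamma^2(4+2\dl)}{(N+\dl)(N+1+\dl)\Gamma(N+3+2\dl)\Gamma(1-\dl)\Gamma^3(2+\dl)}=\sum_{k\ge0}H_k\dl^k .
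\end{align}
In particular,
\begin{equation}
G_0=H_0=\frac{8C_FT_F\,h^2}{(N-1)N^2(N+1)^2(N+2)}.
\end{equation}
All expansion coefficients are polynomials in $\zeta$-values and single harmonic sums, with coefficients rational in $N$. They follow from $(1+y)_j=j!\exp[-\sum_k(-y)^kS_k(j)/k]$, where $(y)_j$ is the Pochhammer symbol.

The combinations $\hat\Pi+b/\dl$ and $\cF+p_{qg}\phi_T/\dl$ are analytic at $\dl=0$. We denote their values there by $-b\Pi_i$ and $F_i$, with the index $0$ for a massless quark. With $\lambda=\ln(v/\mu^2)$ and $\xi_i=v/m_i^2$ one has
\begin{align}
\Pi_0&=\lambda-\frac53,\qquad \Pi_i=L_i+P(\xi_i),\qquad F_i=-H_0L_i+F(\xi_i),\\
P(\xi)&=6\int_0^1dx\,x\bar x\ln(1+x\bar x\xi),\\
F(\xi)&=\cN\int_0^1dx\,x^{N-1}\Big\{\big[8(N+1)x\bar x-h\big]\frac{x\bar x\xi}{1+x\bar x\xi}-h(1-2x\bar x)\ln(1+x\bar x\xi)\Big\},
\label{F}
\end{align}
where $\cN=8C_FT_F/[(N-1)N(N+1)]$. For $v\to\infty$, $\Pi_i$ approaches $\Pi_0$ and $F_i$ approaches
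\begin{equation}
F_+=G_1-H_1-H_0\Pi_0 .
\end{equation}

\subsection{Subtraction of the poles}
\label{sec:32}

Suppose that $X(\lambda)$ approaches polynomials $X_\pm(\lambda)$ exponentially fast as $\lambda\to\pm\infty$. We define the convergent integral
\begin{equation}
\av{X}=\int_{-\infty}^0d\lambda\,(X-X_-)+\int_0^\infty d\lambda\,(X-X_+).
\end{equation}
It vanishes if $X$ is a polynomial.

By (\ref{bare}), the first two terms of (\ref{ren}) combine to $\int dv\,v^{\dl-1}\alpha^2(\cF+p_{qg}\phi_T/\dl)$. From the integrand we subtract its massless limit for $v>1$. For $v<1$ we subtract the expression in which all massive subgraphs are taken at $v=0$. At each order in $a_s$ the remainder is analytic at $\dl=0$ and power suppressed at both ends, uniformly for small $|\dl|$. Its integral therefore tends to $\av{\alpha^2F_i}$.

The subtracted terms can be integrated exactly. Put $\beta=bn_f$, $\nu=\beta a_s$ and $w=gv^\dl$. The massless chain is $\alpha_0=a_s\dl/(\dl+\nu-\nu w)$. Its value $\bar\alpha$ at $v=1$ tends to $a_s/(1+\frac53\nu)$ as $\dl\to0$. The integrands are rational in $w$, which for $\dl<0$ runs from $g$ to $0$. As power series in $a_s$, we obtain
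\begin{align}
\int_1^\infty dv\,v^{\dl-1}\alpha_0^2\,gG&=\frac G\beta\Big[\frac{a_s\dl}{\dl+\nu}-\bar\alpha\Big],
\label{Vb}\\
\int_1^\infty dv\,v^{\dl-1}\alpha_0^2\,g\,\frac{G-Hw}{\dl}
&=\frac1{\beta^2}\Big\{-\frac{G\,\dl}{\dl+\nu}-H\ln\Big(1+\frac\nu\dl\Big)\nonumber\\
&\qquad\quad+H\Big[\frac{\bar\alpha}{a_s}-\ln\frac{\bar\alpha}{a_s}\Big]+(\dl-\beta\bar\alpha)\frac{G-H}{\dl}\Big\}.
\label{Ub}
\end{align}
Eq.~(\ref{Ub}) is the term subtracted for $v>1$. Since scaleless integrals vanish, the term subtracted for $v<1$ equals (\ref{Vb}) in the $N_F$-flavor theory, multiplied by $-[f_T(0)/p_{qg}+1/\dl]$. This factor tends to $L_i$.

Hence (\ref{ren}) is finite if $Z_{Qq}$ removes the poles of (\ref{Ub}) and $p_{qg}a'Z'_{gq}$ removes those of (\ref{Vb}). No other choice is possible. A change of the two factors by pure poles would have to give a finite contribution to (\ref{ren}). Its derivative with respect to $L_i$, at lowest order in $a_s$, shows that $Z'_{gq}$ is unchanged, and then so is $Z_{Qq}$.

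It remains to take the $\dl^0$ terms. Those of $G\dl/(\dl+\nu)$ and $-H\ln(1+\nu/\dl)$ are $\sum_{k\ge0}G_k(-\nu)^k$ and $\sum_{k\ge1}H_k(-\nu)^k/k$. All other terms are regular at $\dl=0$, because $G_0=H_0$. The finite parts of (\ref{Vb}) and (\ref{Ub}) are thus $\sum_{k\ge1}a_s^{k+1}\beta^{k-1}V_k$ and $\sum_{k\ge2}a_s^k\beta^{k-2}U_k$, where
\begin{align}
V_k&=(-1)^k\Big[G_k-\big(\tfrac53\big)^kH_0\Big],
\label{Vk}\\
U_k&=(-1)^k\Big[\frac{H_k}k-G_k+\big(\tfrac53\big)^k\,\frac{k-1}{k}H_0+\big(\tfrac53\big)^{k-1}(G_1-H_1)\Big].
\label{Uk}
\end{align}

\subsection{Computation of the contour integrals}

For two masses and up to four loops we need the one-mass functions $P$, $F$, $P^2$ and $FP$. We show that each has the form
\begin{equation}
X(\xi)-X(0)=-\sum_{k\ge1}\frac{(-\xi)^k\sigma_X(k)}{k\binom{2k}k}=\int\frac{dt}{2\pi i}\,\xi^t\check X(t),\qquad
\check X(t)=\frac{\pi\,\Gamma^2(1+t)\,\sigma_X(t)}{t\sin(\pi t)\,\Gamma(1+2t)},
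\label{symbol}
\end{equation}
with a rational function $\sigma_X$. The series converges for $|\xi|<4$, and the integral for all $\xi>0$. All contours run along ${\rm Re}\,t=1/4$. From (\ref{K}) and (\ref{KPi}),
\begin{equation}
\sigma_P=\frac{3(1+t)}{(1+2t)(3+2t)},\qquad
\sigma_F=-\cN\,\frac{(1+t)\,(1+t)_{N-1}}{(1+2t)_{N+2}}\,W(-t,0).
\end{equation}
For even $N$ the poles of $\sigma_F$ at integers cancel.

For the products put $z=-4/\xi$, $\vartheta=2\,{\rm arsinh}(\sqrt\xi/2)$ and $\tau=\vartheta/\sqrt{1-z}$. The integrals $J_j=\int_0^1dx\,x^j/(x\bar x-z/4)$ obey $J_0=2\tau$, $J_1=\tau$ and $J_{j+2}=J_{j+1}-\frac z4J_j-\frac1{j+1}$. With $x_\pm=(1\pm\sqrt{1-z})/2$ this gives
\begin{equation}
J_j=(x_+^j+x_-^j)\,\tau-\sum_{k=1}^{j-1}\frac{x_+^{j-k}-x_-^{j-k}}{k\,(x_+-x_-)}.
\end{equation}
Integration by parts yields $\Lambda_j=\int_0^1dx\,x^{j-1}\ln(1+x\bar x\xi)=(2J_{j+1}-J_j)/j$. Hence
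\begin{align}
P&=-\tfrac53-z+(1+\tfrac z2)(1-z)\,\tau,
\label{Pel}\\
F&=\cN\big\{8(N+1)(J_{N+1}-2J_{N+2}+J_{N+3})-h\,(\Lambda_N-2\Lambda_{N+1}+2\Lambda_{N+2}+J_N-J_{N+1})\big\}\nonumber\\
&\equiv B_N(z)+C_N(z)\,\tau ,
\label{Fel}
\end{align}
which defines the polynomials $B_N$ and $C_N$.

The Taylor series of $\tau$ and $\vartheta^2$ correspond to $\sigma_\tau=1$ and $\sigma_{\vartheta^2}=2/t$. On the positive powers of $\xi$, multiplication by $z$ acts as $\sigma(t)\to t\,\sigma(t+1)/(t+\frac12)$. Using $(1-z)\tau^2=\vartheta^2$ we find
\begin{equation}
\sigma_{P^2}=\frac2t-\frac4{t+2}-\frac8{5(t+3)}-\frac4{5(2t+1)},\qquad
\sigma_{FP}=\sum_j\frac{(t)_j}{(t+\frac12)_j}\Big[c_j+\frac{2d_j}{t+j}\Big],
\label{sigprod}
\end{equation}
where
\begin{equation}
\sum_jc_jz^j=(1+\tfrac z2)(1-z)B_N-(z+\tfrac53)C_N,\qquad \sum_jd_jz^j=(1+\tfrac z2)C_N .
\end{equation}
All four functions $\sigma_X$ are bounded at infinity. Their poles are simple and lie in $\{0,-\frac12,-1,\dots\}$. Those at half-integers cancel in $\check X$.

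Let $X$ depend on $\xi_1$ and $Y$ on $\xi_2$, with $\eta=m_2^2/m_1^2<1$. We use the identity
\begin{equation}
XY=XY_++X(0)Y-X(0)Y_++[X-X(0)][Y-Y_+].
\label{split}
\end{equation}
Moving the contour in (\ref{symbol}) across $t=0$ removes $Y_+$. Therefore $\int d\lambda\,\xi_2^t\,(Y-Y_+)=\check Y(-t)$ for $0<{\rm Re}\,t<1$. Since $\xi_1=\eta\xi_2$ and $\lambda=L_1+\ln\xi_1$, we get
\begin{equation}
\av{\lambda^jXY}=\av{\lambda^jXY_+}+X(0)\av{\lambda^jY}+\int\frac{dt}{2\pi i}\,\eta^t\,\check Y(-t)\,(L_1-\partial_t)^j\check X(t).
\label{pars}
\end{equation}
The one-mass terms need no further integration. In $\int d\lambda\,e^{s\lambda}[X-X(0)]$ the polynomial tail produces only poles at $s=0$. If $[s^j]$ denotes a Laurent coefficient, it follows that
\begin{equation}
\av{\lambda^jX(\xi_i)}=j!\,[s^j]\;e^{sL_i}\check X(-s).
\label{one}
\end{equation}

In the last term of (\ref{pars}) the reflection formula removes all $\Gamma$-functions:
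\begin{equation}
\check X(t)\check Y(-t)=\kappa(t)\frac{\sigma_X(t)\sigma_Y(-t)}t,\qquad \kappa(t)=\frac{\pi^3\cos\pi t}{\sin^3\pi t}.
\end{equation}
For $j=0$, the sum of the two mass assignments is thus $\cM_\eta[R_{X,Y}]$, where
\begin{equation}
\cM_\eta[R]=\int\frac{dt}{2\pi i}\,\kappa(t)\,\eta^tR(t),\qquad
R_{X,Y}=\frac{\sigma_X(t)\sigma_Y(-t)+\sigma_Y(t)\sigma_X(-t)}{t}.
\end{equation}
Below, at least one of $X,Y$ is $P$ or $F$. Then $R_{X,Y}$ is odd, vanishes at infinity and has only simple poles. It is a finite combination of $1/t$ and of $1/(t-a)+1/(t+a)$ with $a\in\{\frac12,1,\frac32,\dots\}$. Calling the integrals of these terms $T_0$ and $T_a$, we have
\begin{equation}
\cM_\eta[R_{X,Y}]=\sum_{a\ge0}T_a(\eta)\;\mathop{\rm Res}_{t=a}R_{X,Y}.
\label{master}
\end{equation}

To compute $T_a$ we close the contour to the right. The kernel $\kappa$ vanishes at half-integers and equals $(t-k)^{-3}+O(t-k)$ near an integer $k$. The residue of $\kappa\,\eta^t/(t-a)$ at $t=k$ is $\eta^a\ln^3(\eta)/6$ if $k=a$. Otherwise it is $\eta^k\cL(k-a)$, with
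\begin{equation}
\cL(y)=\frac1{y^3}-\frac{\ln\eta}{y^2}+\frac{\ln^2\eta}{2y}.
\end{equation}
Summing over $k\geq1$ gives $T_0=-\Phi_0$ and, for $a>0$,
\begin{equation}
T_a=-(\eta^a+\eta^{-a})\,\Phi_{a\,{\rm mod}\,1}-\sum_{0<k<a}\eta^k\cL(k-a)+\sum_{0\le k<a}\eta^{-k}\cL(a-k)-[a\in\mathbb N]\,\frac{\eta^a}6\ln^3\eta .
\label{Ta}
\end{equation}
Here $k$ is an integer, a bracketed condition equals $1$ if it holds and $0$ otherwise, and
\begin{equation}
\Phi_0=\Li_3(\eta)-\ln\eta\,\Li_2(\eta)+\tfrac12\ln^2\!\eta\,\Li_1(\eta),\qquad
\Phi_{1/2}=8\chi_3-4\chi_2\ln\eta+\chi_1\ln^2\!\eta,
\end{equation}
with $\chi_k=\frac12[\Li_k(\sqrt\eta)-\Li_k(-\sqrt\eta)]$. Every $T_a$ vanishes as $\eta\to0$.

\section{The massive operator matrix element}
\label{sec:4}

\subsection{All loop orders}

We add the three contributions of Section~\ref{sec:32} and expand $\alpha$ and $a'$ in $a_s$. For every $l\ge2$ and arbitrary masses this gives
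\begin{equation}
\boxed{\begin{aligned}
A_i^{(l)}=b^{\,l-2}\Bigg\{&(l-1)\Big\langle F_i\Big(N_F\Pi_0+\sum_{j=1}^n\Pi_j\Big)^{l-2}\Big\rangle+n_f^{\,l-2}\,U_l\\
&+L_i\sum_{k=1}^{l-1}\binom{l-1}kN_F^{k-1}L^{l-1-k}\,V_k\Bigg\}.
\end{aligned}}
\label{all}
\end{equation}
The integrand is elementary by (\ref{Pel}) and (\ref{Fel}). The constants are given in (\ref{Vk}) and (\ref{Uk}).

A contribution involving $n$ different heavy flavors needs $n$ closed quark lines. It first occurs at $n+1$ loops, where $C_FT_F^n$ is its only color factor. The complete $n$-mass term at this order is therefore
\begin{equation}
\tilde A_n^{(n+1)}=n!\,b^{\,n-1}\Bigg\{\sum_{i=1}^n\Big\langle F_i\prod_{j\ne i}\Pi_j\Big\rangle+U_{n+1}+nV_1L_1\cdots L_n\Bigg\}.
\label{nmass}
\end{equation}

With $F$ in the form (\ref{F}), both formulas continue analytically to ${\rm Re}\,N>1$. They are linear in $F$, $G$ and $H$, which carry all dependence on $N$. They therefore keep their form in $x$-space, with these three functions replaced by their inverse Mellin transforms.

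\subsection{Two masses at three loops}

By (\ref{bare}), the unrenormalized two-mass OME is $-2\int_0^\infty dv\,v^{\dl-1}(\cF_1\hat\Pi_2+\hat\Pi_1\cF_2)$. We apply (\ref{split}) in $D$ dimensions, taking the massless limits (\ref{massless}) for $Y_+$. The first two terms are values of $K$ and $K_\Pi$, and the third is scaleless. The fourth is finite and tends to $2b\,\cM_\eta[R_{F,P}]$. For every even $N\ge2$ we obtain
\begin{align}
\hat{\hat{\tilde A}}^{(3),{\sf PS}}_{Qq}(N)={}&\frac2\dl\,e^{3\dl L_1}\big[b\,g\,K(2\dl,\dl)+g^2H\,K_\Pi(2\dl,\dl)\big]\nonumber\\
&+\frac2\dl\,\Gamma(1-\dl)\,e^{\dl(L_1+2L_2-\gamma_E)}\big[b\,K(\dl,\dl)+g\,G\,K_\Pi(\dl,\dl)\big]\nonumber\\
&+\rho_0T_0(\eta)+\sum_{j=0}^{N/2}\rho_{j+1/2}\,T_{j+1/2}(\eta)+O(\ep).
\label{unren3}
\end{align}
The $\rho_a$ are the residues of $2bR_{F,P}$, namely $\rho_0=-4bH_0$ and
\begin{align}
\rho_{j+1/2}={}&\frac{4C_FT_F^2\,(1-2j)(2j+3)\,(\frac12-j)_{N-1}\,W(j+\frac12,0)}{(N-1)N(N+1)(j+1)(j+2)\,(2j+1)!\,(N+1-2j)!}\nonumber\\
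&-[j\le1]\,\frac{2T_F}{2j+1}\,\sigma_F(j+\tfrac12).
\label{rho}
\end{align}
The $\ep^0$ term of (\ref{unren3}) is the general moment of the function $\tilde a_{Qq}^{(3),{\sf PS}}$ of \cite{PS2}. The renormalized OME follows from (\ref{nmass}) and (\ref{pars}),
\begin{equation}
\tilde A_2^{(3)}=2b\Big\{\av{F_1\Pi_0+\Pi_1F_+}+L_1\av{F_2-H_0\Pi_2}+U_3+2V_1L_1L_2\Big\}+\sum_a\rho_aT_a(\eta),
\label{ren3}
\end{equation}
with the one-mass terms given by (\ref{one}). In Appendix~\ref{app:A} the finite sum is rewritten in terms of nested sums whose summands do not depend on $N$.

\subsection{Two masses at four loops}

Subtracting the single-mass terms from (\ref{all}) at $l=4$ leaves the integral
\[
\sum_{i\ne j}\av{F_i\Pi_j(\Pi_j+2\Pi_i+2N_F\Pi_0)}.
\]
We evaluate it with (\ref{pars}), using $\sigma_{\Pi_i^2}=\sigma_{P^2}+2L_i\sigma_P$ and $\sigma_{F_i\Pi_i}=\sigma_{FP}+L_i(\sigma_F-H_0\sigma_P)$. For every even $N\geq2$ the two-mass terms of $O(C_FT_F^3)$ are
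\begin{align}
\tilde A_2^{(4)}={}&b^2\Big\{3\mathcal P+2(2N_F+3)U_4+3L_1L_2\,(3LV_1+2N_FV_2)\Big\}\nonumber\\
&+3b^2\cM_\eta\Big[R_{F,P^2}+2R_{FP,P}+L\,(2R_{F,P}-H_0R_{P,P})\Big]\nonumber\\
&+6b^2N_F\Big\{\big(L_1-\tfrac53\big)\cM_\eta[R_{F,P}]+\mathcal S\Big\}.
\label{four}
\end{align}
Each $\cM_\eta$ is the finite sum (\ref{master}). The function
\begin{align}
\mathcal P={}&\av{F_1\Pi_0\big[2\Pi_1+(2N_F+1)\Pi_0\big]+F_+\Pi_1\big[\Pi_1+2(N_F+1)\Pi_0\big]}\nonumber\\
&+L_1\av{F_2\big[L_1+2\Pi_2+2N_F\Pi_0\big]-H_0\Pi_2\big[2L_1+\Pi_2+2N_F\Pi_0\big]}
\end{align}
is a polynomial of degree four in $L_1$ and $L_2$, given by (\ref{one}).

The term $\mathcal S$ arises from the derivative in (\ref{pars}). It equals $\cM_\eta[(\pi\cot\pi t+\Psi)R_{F,P}+\tilde R]$, where
\begin{equation}
\Psi(t)=2\psi(1+2t)-2\psi(1+t),\qquad
\tilde R=-\sigma_P(-t)\,\partial_t\frac{\sigma_F(t)}t-\sigma_F(-t)\,\partial_t\frac{\sigma_P(t)}t .
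\end{equation}
Near an integer $k$ one has $\kappa\,\pi\cot\pi t=(t-k)^{-4}-2\zeta_2(t-k)^{-2}+O(1)$. Taking residues gives a series which converges for all $0<\eta<1$,
\begin{equation}
\mathcal S=-\sum_{k\ge1}\Big\{\tfrac12\partial_t^2\big[\eta^t(\Psi R_{F,P}+\tilde R)\big]
+\big(\tfrac16\partial_t^3-2\zeta_2\partial_t\big)\big[\eta^tR_{F,P}\big]\Big\}_{t=k}.
\label{S}
\end{equation}
Here $\Psi(k)=-2S_{-1}(2k)$, $\Psi'(k)=2\zeta_2+4S_{-2}(2k)$ and $\Psi''(k)=-12\zeta_3-16S_{-3}(2k)$. For each $N$, partial fractions and index shifts turn (\ref{S}) into the defining series of harmonic polylogarithms \cite{RV} of argument $\pm\sqrt\eta$ and weight at most four. The $N_F$-independent part of (\ref{four}) contains no polylogarithms other than $\Phi_0$ and $\Phi_{1/2}$, which already occur at three loops.

\section{Comparison with known results}
\label{sec:5}

At three loops, $-\rho_a$ must be the coefficient of $(\eta^a+\eta^{-a})H_{0,0,1}(\eta)$ in the moments listed in Appendix~B of \cite{PS2}, and $-\rho_0$ that of $H_{0,0,1}(\eta)$. In units of $C_FT_F^2$, Eq.~(\ref{rho}) gives
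\begin{align}
N=2:&\quad(\rho_0,\rho_{1/2},\rho_{3/2})=\big(-\tfrac{512}{27},\,8,\,\tfrac{40}{27}\big),\nonumber\\
N=4:&\quad(\rho_0,\rho_{1/2},\rho_{3/2},\rho_{5/2})=\big(-\tfrac{1936}{675},\,\tfrac{39}{32},\,\tfrac{425}{1728},\,-\tfrac{49}{1600}\big),\\
N=6,8,10:&\quad\rho_{(N+1)/2}=\tfrac{81}{25088},\;-\tfrac{847}{1990656},\;\tfrac{507}{7929856}.\nonumber
\end{align}
All these values agree with \cite{PS2}.

For $N=2$ the terms without logarithms in the first two lines of (\ref{unren3}) are
\begin{equation}
-\frac{8192}{81\ep^3}-\frac{11776}{243\ep^2}-\frac1\ep\Big(\frac{75136}{729}+\frac{1024}{27}\zeta_2\Big)
-\frac{266528}{2187}-\frac{1472}{81}\zeta_2+\frac{1024}{81}\zeta_3 .
\end{equation}
They agree with the limit $\eta\to0$ of the second moment in \cite{PS2}, where the rational constant arises as $-\frac{125600}{2187}-64-\frac{320}{729}$. The corresponding constant in (\ref{ren3}) is $-\frac{86480}{2187}+\frac{2048}{81}\zeta_3$. The same value follows from the renormalization formula (2.5) of \cite{PS2}, with the $O(\ep)$ two-loop terms taken from (\ref{bare}). This tests the finite subtraction $U_3$.

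At four loops we can test the counterterm. The simple pole of $Z_{Qq}$, read off from (\ref{Ub}), gives the anomalous dimension
\begin{equation}
\gamma_{\rm ps}=-n_f\sum_{l\ge2}a_s^l\,(-bn_f)^{l-2}\,\big(l\,G_{l-1}-H_{l-1}\big)
\end{equation}
in the normalization of \cite{FHMV}. For $T_F=1/2$ and $N=2$, the coefficient of $a_s^4n_f^3$ is $C_F(\frac{128}{27}\zeta_3-\frac{1712}{729})$. For $N=4$ and $C_F=4/3$ it is $0.30608$. For general $N$ its $\zeta_3$ term is $\frac83H_0\zeta_3$. All three agree with the four-loop results of \cite{DVRUV,FHMV}. We know of no independent calculation of the finite four-loop terms.

\section{Conclusions}
\label{sec:6}

The $C_FT_F^{l-1}$ terms of the unpolarized pure singlet OME are given at every loop order, and for any set of masses, by one integral over the gluon virtuality and two explicit series of $\MS$ constants. This determines the complete $n$-mass contribution at its lowest order, in particular the four-loop three-mass term.

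For two masses the $\Gamma$-functions of the two massive subgraphs combine into a trigonometric kernel. This leads to the general-$N$ result at three loops and to the $C_FT_F^3$ terms at four loops. The four-loop two-mass terms with only two closed quark lines belong to other topologies and have not been calculated here.

\appendix
\section{Nested sums over Legendre polynomials}
\label{app:A}

The integral $\cM_r$ converges for all $r>0$. Put $R=\sigma_F(-t)\sigma_P(t)/t$. Reflecting $t\to-t$ in one of the two terms of $R_{F,P}$ gives
\begin{equation}
\cM_\eta[R_{F,P}]=\cM_\eta[R]+\cM_{1/\eta}[R]-\mathop{\rm Res}_{t=0}\kappa\,\eta^{-t}R .
\label{A1}
\end{equation}
With $u_j(t)=(1-t)_j/(1-2t)_{j+1}$ one has
\begin{align}
-\sigma_F(-t)/\cN&=h(1-t)u_{N-1}+\big[8(N+1)t-2h\big](u_N-u_{N+1}),\\
(c+dt)\frac{\sigma_P}t&=d-\frac{5c}3+\frac ct+\frac{8c-3d}3\,\frac t{1+2t}+\frac{4c-6d}3\,\frac{t(1+t)}{(1+2t)(3+2t)}
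\end{align}
for any constants $c,d$. The $t$-dependent factors multiplying $u_j$ are removed by
\begin{equation}
(j+1)\frac{u_j}t=\frac1t+u_j+\sum_{k=0}^ju_k,\qquad
\frac{t\,u_j(t)}{1+2t}=2\big[u_{j+1}(t+1)-u_{j+2}(t+1)\big].
\end{equation}
The first identity follows by summing $(j+2)u_{j+1}-(j+1)u_j=t(2u_{j+1}-u_j)$. The second follows from the definition of $u_j$ and is applied at most twice. Shifts of $t$ are undone by
\begin{equation}
r\,\cM_r[u(t+1)]=\cM_r[u]+\tfrac12\partial_t^2\big(r^tu\big)\big|_{t=1}.
\label{shift}
\end{equation}
The derivatives of $u_j$ at $t=0,1,2$ are expressed by harmonic sums. Apart from these and the $N$-independent integral $\cM_r[1/t]$, Eq.~(\ref{A1}) thus involves only $E_j=\cM_r[u_j]$ at $r=\eta^{\pm1}$. It is linear in $E_{N-1},\dots,E_{N+5}$ and $\sum_{k=0}^NE_k$, with coefficients rational in $N$ and $\eta$.

The $u_j$ satisfy $(j+1)u_{j+1}(t)-(j+\frac12)u_j(t)+\frac j4u_{j-1}(t-1)=0$. By (\ref{shift}), for $j\ge1$,
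\begin{align}
(j+1)E_{j+1}-(j+\tfrac12)E_j+\frac{jr}4E_{j-1}&=\frac r8\,\Omega_j,
\label{rec}\\
\Omega_j&=\Big(\ln r+S_1(j)+\frac1j\Big)^2+3S_2(j)+\frac1{j^2}.\nonumber
\end{align}
The initial values are $E_0=2E_1=\frac12\sqrt r\,\Phi_{1/2}(\eta)$ for both choices of $r$.

After rescaling $E_j$ by $(\sqrt r/2)^j$, the left side of (\ref{rec}) is Legendre's recurrence. Let ${\sf P}_j$ and ${\sf Q}_j$ be the Legendre functions of argument $1/\sqrt r$. Since $(k+1)({\sf P}_{k+1}{\sf Q}_k-{\sf Q}_{k+1}{\sf P}_k)=1$, variation of constants gives
\begin{equation}
E_j=\Big(\frac{\sqrt r}2\Big)^{j+1}\Bigg\{{\sf P}_j\,\Phi_{1/2}(\eta)
+\frac12\sum_{k=1}^{j-1}\Big(\frac2{\sqrt r}\Big)^k\big({\sf P}_j{\sf Q}_k-{\sf Q}_j{\sf P}_k\big)\,\Omega_k\Bigg\}.
\end{equation}
The combination ${\sf P}_j{\sf Q}_k-{\sf Q}_j{\sf P}_k$ is a polynomial in $1/\sqrt r$. This identifies the higher function of $N$ and $\eta$ anticipated in \cite{PS2}: it suffices to adjoin the solutions of Legendre's recurrence to the usual sums and products.

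\section{The second moment at four loops}

For $N=2$ one has $H_0=\frac{32}9C_FT_F$ and $\sigma_F=-H_0(1+t/4)\sigma_P$, so that $F_i=-H_0(1+\frac14\partial_\lambda)\Pi_i$. Furthermore,
\begin{equation}
\frac H{H_0}=\frac{(1+2\dl)(3+2\dl)}{(1+\dl)(3+\dl)}\big[1-2\zeta_3\dl^3+3\zeta_4\dl^4+O(\dl^5)\big],\qquad
G=\frac{4+\dl}{4+2\dl}\,H,
\end{equation}
which gives
\begin{equation}
\frac{V_1}{H_0}=\frac7{12},\qquad \frac{U_3}{H_0}=-\frac{2201}{1296}-\frac43\zeta_3,\qquad
\frac{U_4}{H_0}=\frac{4601}{864}+\frac32\zeta_3-\frac94\zeta_4 .
\end{equation}
Since $\av{\partial_\lambda X}=(X_+-X_-)|_{\lambda=0}$, the three-mass term (\ref{nmass}) becomes
\begin{equation}
\tilde A_3^{(4)}(2)=\frac{512}{81}C_FT_F^3\Big\{-18\av{\Pi_1\Pi_2\Pi_3}+12L_1L_2L_3+\frac{1867}{48}+9\zeta_3-\frac{27}2\zeta_4\Big\}.
\end{equation}

The $N_F$-independent two-mass term is half the sum of this expression at $m_3=m_1$ and at $m_3=m_2$. With (\ref{sigprod}), (\ref{one}) and (\ref{master}) we find
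\begin{align}
\tilde A_2^{(4)}(2)\Big|_{N_F=0}=\frac{512}{81}C_FT_F^3\Big\{
&-3L_1^4-\frac92L_1^2L_2^2-6L_1L_2^3-9L_1L_2(L_1+L_2)\nonumber\\
&-62L_1^2-31L_1L_2-\frac{143}3L_1-\frac{10067}{144}+9\zeta_3-\frac{27}2\zeta_4\nonumber\\
&-9(L_1+L_2)\Big[2T_0-\frac{27}{32}T_{1/2}-\frac5{32}T_{3/2}\Big]\nonumber\\
&+\frac{891}{140}T_{1/2}-\frac{23}{28}T_{3/2}-\frac{162}{35}T_2-\frac{32}{35}T_3\Big\}.
\label{N2}
\end{align}
The functions $T_0-\frac1{12}\ln^3\eta$ and $T_a-\cL(a)$, $a>0$, are invariant under continuation from $\eta$ to $1/\eta$. Inserting them shows that (\ref{N2}) is symmetric under $m_1\leftrightarrow m_2$. The derivation treats the two masses differently, so this is a further check.

\begin{thebibliography}{99}
\bibitem{BMSN} M.~Buza, Y.~Matiounine, J.~Smith and W.L.~van Neerven, Eur.\ Phys.\ J.\ C {\bf 1} (1998) 301 [hep-ph/9612398].
\bibitem{BBK} I.~Bierenbaum, J.~Bl\"umlein and S.~Klein, Nucl.\ Phys.\ B {\bf 820} (2009) 417 [arXiv:0904.3563].
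\bibitem{AQG} J.~Ablinger, J.~Bl\"umlein, A.~De Freitas, A.~von Manteuffel, C.~Schneider and K.~Sch\"onwald, JHEP {\bf 01} (2026) 111 [arXiv:2510.09403].
\bibitem{VFNS} J.~Ablinger et al., PoS (LL2026) 025 [arXiv:2607.05235].
\bibitem{NF} J.~Ablinger, J.~Bl\"umlein, S.~Klein, C.~Schneider and F.~Wi{\ss}brock, Nucl.\ Phys.\ B {\bf 844} (2011) 26 [arXiv:1008.3347].
\bibitem{PS1} J.~Ablinger et al., Nucl.\ Phys.\ B {\bf 890} (2014) 48 [arXiv:1409.1135].
\bibitem{TWO} J.~Ablinger et al., Nucl.\ Phys.\ B {\bf 921} (2017) 585 [arXiv:1705.07030].
\bibitem{PS2} J.~Ablinger, J.~Bl\"umlein, A.~De Freitas, C.~Schneider and K.~Sch\"onwald, Nucl.\ Phys.\ B {\bf 927} (2018) 339 [arXiv:1711.06717].
\bibitem{POL} J.~Ablinger et al., Nucl.\ Phys.\ B {\bf 952} (2020) 114916 [arXiv:1911.11630].
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ {\bf 95} (1984) 277;\\
D.J.~Broadhurst, Z.\ Phys.\ C {\bf 58} (1993) 339.
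\bibitem{BG} D.J.~Broadhurst and A.G.~Grozin, Phys.\ Rev.\ D {\bf 52} (1995) 4082 [hep-ph/9410240].
\bibitem{BBB} M.~Neubert, Phys.\ Rev.\ D {\bf 51} (1995) 5924;\\
P.~Ball, M.~Beneke and V.M.~Braun, Nucl.\ Phys.\ B {\bf 452} (1995) 563.
\bibitem{SMMS} E.~Stein, M.~Maul, L.~Mankiewicz and A.~Sch\"afer, hep-ph/9803342.
\bibitem{GRACEY} J.A.~Gracey, hep-ph/9609301;\\
J.F.~Bennett and J.A.~Gracey, Nucl.\ Phys.\ B {\bf 517} (1998) 241.
\bibitem{BGMS} V.M.~Budnev, I.F.~Ginzburg, G.V.~Meledin and V.G.~Serbo, Phys.\ Rept.\ {\bf 15} (1975) 181.
\bibitem{AGR} J.-P.~Aguilar, D.~Greynat and E.~de Rafael, arXiv:0802.2618;\\
O.P.~Solovtsova, V.I.~Lashkevich and L.P.~Kaptari, arXiv:2210.11071.
\bibitem{RV} E.~Remiddi and J.A.M.~Vermaseren, Int.\ J.\ Mod.\ Phys.\ A {\bf 15} (2000) 725 [hep-ph/9905237].
\bibitem{FHMV} G.~Falcioni, F.~Herzog, S.~Moch and A.~Vogt, arXiv:2302.07593, Eqs.~(14), (18) and (A.3).
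\bibitem{DVRUV} J.~Davies, A.~Vogt, B.~Ruijl, T.~Ueda and J.A.M.~Vermaseren, Nucl.\ Phys.\ B {\bf 915} (2017) 335 [arXiv:1610.07477].
\end{thebibliography}

\end{document}
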